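\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,textwidth=6in,textheight=9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}

\begin{document}

\title{Homoclinic intersections on convex spheres without prime ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia and Zhang proved that for a $C^r$ generic metric of positive curvature
on $S^2$, $2\le r\le\infty$, each hyperbolic closed geodesic has a transverse
homoclinic orbit. We give a short proof that uses neither prime ends nor KAM
theory. Both are replaced by one lemma, which follows from the Jordan curve
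theorem and a comparison of two areas.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a hyperbolic closed orbit of a volume-preserving flow in
dimension three. Removing $\gamma$ from its stable manifold $W^s(\gamma)$
leaves one or two immersed surfaces, called the \emph{stable branches} of
$\gamma$. The \emph{unstable branches} are obtained from $W^u(\gamma)$ in the
same way. A point common to a stable and an unstable branch of $\gamma$ is a
\emph{homoclinic intersection}. It is \emph{transverse} if the two surfaces
have different tangent planes there.

The question whether every hyperbolic periodic orbit of a typical conservative
system has such intersections goes back to Poincar\'e. For area-preserving maps
it was answered on the sphere by Pixton \cite{Pix}, following Robinson
\cite{Rob}, and on the torus by Oliveira \cite{Oli}. For geodesic flows on
$S^2$, Donnay \cite{Don} produced transverse intersections by perturbing an
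ellipsoid. Contreras and Paternain \cite{CP} and Knieper and Weiss \cite{KW}
then obtained density results for metrics with at least one transverse
homoclinic orbit.

\begin{definition}
A metric on $S^2$ is \emph{convex} if its Gauss curvature is everywhere
positive. For $2\le r\le\infty$, we write $\cG^r_+$ for the space of convex
$C^r$ metrics with the $C^r$ topology.
\end{definition}

The purpose of this paper is to give a simpler proof of the following theorem
of Xia and Zhang \cite{XZ}.

\begin{thm}\label{main}
Let $2\le r\le\infty$. For all $g$ in a residual subset $\cR^r$ of $\cG^r_+$:
\begin{enumerate}
\item each closed geodesic is hyperbolic or irrationally elliptic;
\item if the stable manifold of one hyperbolic closed geodesic meets the
unstable manifold of another, then they have a transverse intersection;
\item each hyperbolic closed geodesic has transverse homoclinic intersections,
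and has them on every branch.
\end{enumerate}
\end{thm}

The main difficulty is to show that a branch accumulates on itself. In
\cite{XZ} this comes from a theorem of Mather \cite{Mat}, which rests on the
theory of prime ends. Mather's theorem requires the elliptic orbits to be
nonlinearly stable, and this is arranged by further perturbations and Herman's
last geometric theorem \cite{FK}. Koropecki, Le Calvez and Nassiri \cite{KLN}
and Oliveira and Contreras \cite{OC} later dispensed with stability, through a
deeper study of prime ends. Using \cite{OC}, Contreras and Oliveira \cite{CO}
extended Theorem~\ref{main}, including the statement about every branch, to all
closed surfaces. Colin, Hryniewicz and Rechtman \cite{CHR} proved the analogous
result for generic contact forms.

None of these results is used below. Apart from textbook material, we quote
three classical theorems, all of which are also used in \cite{XZ}: the Bumpy
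Metric Theorem, the Lyusternik--Schnirelmann theorem, and Birkhoff's theorem on
the annular section.

\subsection*{Summary of the proof}
Item (1) is the Bumpy Metric Theorem, and item (2) follows from a Wronskian
computation (\S\ref{sec-per}). For item (3), we close up a Birkhoff annulus by
two points and obtain an area-preserving homeomorphism of a sphere. Call a set
\emph{free} if it is disjoint from its image. The key step is
Lemma~\ref{free}: if a branch does not accumulate on itself, then no free arc
leads from it to its limit set. Small disks around non-fixed points are free,
so the limit set must be a fixed point. Short radii at an elliptic point are
free, so this fixed point cannot be elliptic. It cannot be hyperbolic either,
by item (2). Hence every branch accumulates on itself, and the Jordan curve
theorem yields homoclinic intersections (\S\ref{sec-cross}).

\begin{remark}
To our knowledge, Lemma~\ref{free} and its use here are new. The idea of
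playing a free crosscut against the invariance of area goes back to Cartwright
and Littlewood \cite{CL}. A closely related result is the
Poincar\'e--Bendixson theorem of Koropecki and Passeggi \cite{KP}, whose proof
uses prime ends. It implies that, for an area-preserving map of the sphere, the
limit set of a branch contains a fixed point. The other three lemmas are known,
and we include their short proofs. Lemma~\ref{donnay} is due to Donnay
\cite{Don}. Lemma~\ref{acc} is due to Mather \cite{Mat}, and the use of
recurrence for $f\times f$ in its proof is taken from Franks and Le Calvez
\cite[Lemma 6.1]{FL}. Lemma~\ref{cross} is Oliveira's crossing argument
\cite{Oli}, which is also used in \cite{XZb,XZ}.
\end{remark}

\section{Preliminaries}

\subsection{Geodesic flow}\label{sec-geo}
We identify all unit tangent bundles with the bundle $M$ of tangent rays of
$S^2$, and we identify an oriented geodesic with its orbit in $M$. The geodesic
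vector field on $M$ is $C^1$, and it depends continuously on $g\in\cG^r_+$ in
the $C^1$ topology. So a hyperbolic closed orbit has a locally unique
continuation $\gamma(g)$, for $g$ in some open set $\cV\subset\cG^r_+$. Compact
pieces of its branches vary continuously in the $C^1$ topology, and transverse
intersections of branches persist \cite{PM}. We call $(\gamma(g))_{g\in\cV}$ a
\emph{family}.

Countably many families account for all hyperbolic closed orbits of all metrics
in $\cG^r_+$. Indeed, consider the triples $(g,v,T)$ such that $v$ lies on a
hyperbolic closed orbit of $g$ of least period $T$. They form a subspace of the
second countable space $\cG^r_+\times M\times\bR$. By local uniqueness, each
triple has a neighborhood in this subspace that is covered by one family, and
Lindel\"of's theorem applies. We fix such a countable collection of families.

\subsection{Bumpy Metric Theorem}
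The linearized Poincar\'e map $P$ of a closed geodesic has determinant one. The
geodesic is \emph{irrationally elliptic} if $P$ is conjugate to a rotation by
an irrational multiple of $2\pi$. In that case no power $P^m$, $m\ge1$, has a
real eigenvector.

\begin{thm}[Abraham \cite{Abr}, Anosov \cite{Ano}]\label{bumpy}
Let $2\le r\le\infty$. For a residual set of $C^r$ metrics on a closed surface,
each closed geodesic is hyperbolic or irrationally elliptic.
\end{thm}

\subsection{Jacobi fields}\label{sec-jac}
Along a unit speed geodesic $c$, the linearized flow normal to the orbit is
described by the pairs $(j,j')$, where
\[
j''+K(c(t))\,j=0
\]
and $K$ is the Gauss curvature \cite{Pat}. Suppose that $c$ lies in
$W^u(\gamma)\cap W^s(\eta)$, with $\gamma$ and $\eta$ hyperbolic. The solutions
with $(j,j')\to0$ as $t\to-\infty$ form a line. Together with the flow
direction, this line spans the tangent plane of $W^u(\gamma)$. The same holds
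for $t\to+\infty$ and $W^s(\eta)$. Thus the intersection along $c$ is
transverse if and only if no nonzero solution decays in both directions.

\subsection{Simple closed geodesics and the Birkhoff annulus}
The next two theorems will only be applied to $C^\infty$ metrics.

\begin{thm}[Lyusternik--Schnirelmann \cite{LS}; see \cite{Gra}]\label{three}
A $C^\infty$ metric on $S^2$ has three simple closed geodesics with distinct
images.
\end{thm}

Given a simple closed geodesic $\gamma_0$, let $A$ be the open annulus of unit
vectors that are based on $\gamma_0$ and point strictly to its left. We write
$(s,\theta)$ for the vector at $\gamma_0(s)$ that makes the angle
$\theta\in(0,\pi)$ with $\dot\gamma_0(s)$.

\begin{thm}[Birkhoff {\cite[\S VI.10]{Bir}}; see \cite{Ban,ABHS}]\label{birk}
Let $g\in\cG^\infty_+$. Every orbit other than $\gamma_0$ and its reverse meets
$A$. The first return time to $A$ is bounded, and the first return map $F$ is a
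diffeomorphism of $A$ that preserves $\sin\theta\,ds\wedge d\theta$.
\end{thm}

\section{Perturbations of heteroclinic geodesics}\label{sec-per}

The following lemma is the only perturbation that we construct.

\begin{lem}\label{donnay}
Let $\gamma$ and $\eta$ be hyperbolic closed geodesics of $g\in\cG^r_+$,
possibly equal. Suppose that an unstable branch of $\gamma$ meets a stable
branch of $\eta$. Then $g$ is a $C^r$ limit of metrics for which the
continuations of these two branches have a transverse intersection.
\end{lem}

\begin{proof}
Let $c$ be a geodesic lying in both branches. We may assume that the
intersection along $c$ is not transverse, so that some solution $j\ne0$ of the
Jacobi equation decays in both directions.

The geodesic $c$ is not closed. Nor can it retrace itself backwards, as its
velocity would vanish at the turning point. Hence, as a curve on $S^2$, it
meets $\gamma$, $\eta$ and itself only transversally, and so only at countably
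many times. Let $t_0$ be any other time. Since $c$ is asymptotic to $\gamma$
and $\eta$, the point $c(t_0)$ has a coordinate neighborhood $D$ that misses
$\gamma\cup\eta$ and is traversed by $c$ just once, along a graph
$y=\varphi(x)$. The function $\varphi$ is $C^{r+1}$ by the geodesic equation.

Take a smooth function $b\ge0$ with compact support in $D$ and $b(c(t_0))>0$,
and put
\[
u=b\cdot(y-\varphi(x))^2,\qquad g_\epsilon=e^{2\epsilon u}g .
\]
Then $g_\epsilon\to g$ in $\cG^r_+$ as $\epsilon\to0$, and $g_\epsilon=g$ near
$\gamma\cup\eta$. Since $u$ and $du$ vanish along $c$, the curve $c$ is a unit
speed geodesic of $g_\epsilon$, and it still lies in both branches. The
curvature of $g_\epsilon$ along $c$ is $K-\epsilon k$, where
$k=\Delta u=2b\,|\nabla(y-\varphi)|^2$. As a function of $t$, $k$ is
nonnegative, compactly supported, and positive at $t_0$.

Let $j_\epsilon$ be the solution of the new Jacobi equation that equals $j$ for
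$t\ll0$. It spans the solutions that decay at $-\infty$. The Wronskian
$w=j_\epsilon'j-j_\epsilon j'$ satisfies $w'=\epsilon kjj_\epsilon$. So for
$t\gg0$,
\[
w=\epsilon\int kjj_\epsilon\,dt=\epsilon\int kj^2\,dt+o(\epsilon),
\]
which is nonzero for small $\epsilon\ne0$. The solutions that decay at
$+\infty$ are those proportional to $j$ for $t\gg0$, and $j_\epsilon$ is not
one of them. By \S\ref{sec-jac}, the intersection along $c$ is now transverse.
\end{proof}

\begin{thm}\label{KS}
The metrics with the following two properties form a residual subset $\cK^r$ of
$\cG^r_+$.
\begin{enumerate}
\item[(K1)] Each closed geodesic is hyperbolic or irrationally elliptic.
\item[(K2)] Whenever an unstable branch and a stable branch of hyperbolic
closed geodesics meet, they have a transverse intersection.
\end{enumerate}
\end{thm}

\begin{proof}
Property (K1) is residual by Theorem~\ref{bumpy}. For (K2), choose an unstable
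branch in one family and a stable branch in a second, possibly the same. Let
$\cT$ be the open set of metrics at which both are defined and have a
transverse intersection. By Lemma~\ref{donnay}, a metric at which this pair
violates (K2) lies in the nowhere dense set $\overline\cT\setminus\cT$. There
are only countably many pairs to consider.
\end{proof}

\section{Homoclinic intersections for hyperbolic closed geodesics}

We show that smooth metrics satisfying (K1) and (K2) need no further
perturbation.

\begin{pro}\label{homo}
If $g\in\cK^\infty$, then each branch of each hyperbolic closed geodesic
contains a transverse homoclinic intersection.
\end{pro}

In \S\ref{sec-free} and \S\ref{sec-cross}, $f$ is an orientation-preserving
homeomorphism of $S^2$ that preserves a finite Borel measure, called area,
which is positive on nonempty open sets. The point $p$ is a \emph{saddle} of
$f$. By this we mean that $p$ is the origin of a continuous chart $[-2,2]^2$ in
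which
\[
f(x,y)=(2x,y/2)\qquad\text{for } |x|\le1 .
\]
An unstable branch $L$ of $p$ is the image of the injective curve
$\ell:\bR\to S^2$ given by
\[
\ell(t)=(\pm2^t,0)\quad\text{for } t\le1,\qquad \ell(t+1)=f(\ell(t)),
\]
with a fixed choice of sign. Stable branches are defined in the same way from
$f^{-1}$ and the $y$-axis. By this symmetry, it suffices to prove each
statement below for one type of branch. The \emph{limit set}
\[
\omega(L)=\bigcap_{t\in\bR}\overline{\ell[t,\infty)}
\]
is compact, connected and invariant, and $\overline L=\{p\}\cup L\cup\omega(L)$.
We call $L$ \emph{recurrent} if it meets $\omega(L)$. Recall that a set $E$ is
\emph{free} if $f(E)\cap E=\emptyset$.

\subsection{Free arcs}\label{sec-free}

\begin{lem}\label{free}
Let $L$ be a branch that is not recurrent. Then there is no arc
$\sigma\subset S^2\setminus\{p\}$ from a point of $L$ to a point
$z\in\omega(L)$ such that $\sigma\setminus\{z\}$ is free. In particular, every
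point of $\omega(L)$ is fixed.
\end{lem}

\begin{proof}
Let $L$ be unstable, and suppose that $\sigma$ exists. Stop $\sigma$ at its
first point in $\omega(L)$. Since $p\notin\sigma$, there is a least $a$ with
$\ell(a)\in\sigma$. Discard the part of $\sigma$ before $\ell(a)$, and discard
the final endpoint. Now $\sigma$ is a free half-open arc that starts at
$\ell(a)$ and misses $\ell(-\infty,a)$.

Let $U$ be the component of $S^2\setminus(\{p\}\cup\omega(L))$ that contains
$L$. It is invariant, and both $L$ and $\sigma$ are properly embedded in it.
Let $\Pi:\tilde U\to U$ be the universal covering, so that $\tilde U$ is a
plane. Choose a lift $\tilde\ell$ of $\ell$. Let $\tilde f$ be the lift of $f$
with $\tilde f(\tilde\ell(t))=\tilde\ell(t+1)$, and let $\tilde\sigma$ be the
lift of $\sigma$ that starts at $\tilde\ell(a)$. Then
\[
\beta=\tilde\ell(-\infty,a]\cup\tilde\sigma
\]
is a properly embedded oriented line. By the Jordan curve theorem, it divides
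$\tilde U$ into a left side and a right side. The arc $\tilde f(\tilde\sigma)$
misses both $\tilde\sigma$ and $\tilde\ell(-\infty,a+1)$, so it misses $\beta$.
We may assume that it lies on the right of $\beta$; otherwise exchange left and
right in what follows.

Near each point of $\tilde\ell(-\infty,a)$, the closed set
$\Pi^{-1}(L)\cup\tilde\sigma$ is just a subarc of $\tilde\ell$. Let $\Omega$ be
the component of
\[
\tilde U\setminus\big(\Pi^{-1}(L)\cup\tilde\sigma\big)
\]
that borders $\tilde\ell(-\infty,a)$ on the left. Since $\tilde f$ preserves
orientation, $\tilde f(\Omega)$ is the component of
\[
\tilde U\setminus\big(\Pi^{-1}(L)\cup\tilde f(\tilde\sigma)\big)
\]
that borders $\tilde\ell(-\infty,a+1)$ on the left. In particular it meets
$\Omega$. The connected set $\Omega$ misses $\beta$, so it lies on the left of
$\beta$, and therefore it misses $\tilde f(\tilde\sigma)$. Hence
\[
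\Omega\subset\tilde f(\Omega).
\]
The point $\tilde\ell(a+1)$ belongs to the closure of $\tilde f(\Omega)$. It
does not belong to $\overline\Omega$, because it lies on
$\tilde f(\tilde\sigma)$, strictly to the right of $\beta$. So the open set
$\tilde f(\Omega)\setminus\overline\Omega$ is not empty.

The connected set $\tilde f(\Omega)$ projects into a component of
$S^2\setminus\overline L$. This component is contained in $U$, and it is simply
connected because $\overline L$ is compact and connected. Thus $\Pi$ is
injective on $\tilde f(\Omega)$. It follows that
$f(\Pi(\Omega))=\Pi(\tilde f(\Omega))$ has strictly larger area than
$\Pi(\Omega)$, a contradiction.

For the last assertion, suppose that $z\in\omega(L)$ is not fixed. A small disk
around $z$ is free, misses $p$, and meets $L$. So it contains an arc of the
kind just excluded.
\end{proof}

\subsection{Recurrent branches}\label{sec-cross}

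\begin{lem}\label{acc}
If a compact connected invariant set $C$ meets a branch $L$, then $L\subset C$.
\end{lem}

\begin{proof}
Let $L$ be unstable, let $\ell(a)\in C$, and put $\alpha=\ell[a,a+1]$. Both
endpoints of $\alpha$ lie in $C$. By invariance, it is enough to show that
$\alpha\subset C$.

Suppose that $z\in\alpha\setminus C$. Choose an open disk $D$ around $z$ that
misses the compact set $C\cup\{p\}\cup\ell(-\infty,a]$ and is cut by $\alpha$
into two halves $D_+$ and $D_-$. For $n\ge1$ we have
$f^{-n}(\alpha)\subset\ell(-\infty,a]$, so $f^n(D)$ misses $C\cup\alpha$. By
Poincar\'e recurrence for $f\times f$ on $D_+\times D_-$, some $f^n(D)$ with
$n\ge1$ meets both $D_+$ and $D_-$. Join $D_+$ to $D_-$ by a path in $f^n(D)$,
and return by a path in $D$ that crosses $\alpha$ once. The resulting loop has
intersection number $\pm1$ with $\alpha$, so it separates the endpoints of
$\alpha$. This is impossible, since the loop misses the connected set $C$.
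\end{proof}

\begin{lem}\label{cross}
If all four branches of $p$ are recurrent, then each of them meets a branch of
$p$ of the opposite type.
\end{lem}

\begin{proof}
Consider first an unstable branch $L$. It is recurrent, so some points
$\ell(t_k)=(x_k,y_k)$ with $t_k\to\infty$ converge to a point $(x,0)\in L$ with
$0<|x|<1$. Since $\ell$ is injective, $y_k\ne0$ for large $k$. After passing to
a subsequence and reflecting the coordinates, we have $x_k,y_k>0$. This has two
consequences.
\begin{enumerate}
\item[(a)] $L$ starts along the positive $x$-axis and meets the interior of
\[
Q=\{(x,y): 0\le x,y\le1,\ xy\le1/4\}.
\]
\item[(b)] $\overline L$ meets a stable branch, because the backward iterates
of the points $(x_k,y_k)$ accumulate on $\{0\}\times[1/2,1]$.
\end{enumerate}

Now let $L^s$ be a stable branch. By (b) for $f^{-1}$, its closure meets an
unstable branch $L^u$. By Lemma~\ref{acc}, $L^u\subset\overline{L^s}$. Choose
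the coordinates so that (a) holds for $L^u$. Then $L^s$ also meets the interior
of $Q$. We claim that $L^s$ meets $L^u$. Suppose that it does not.

For $*\in\{u,s\}$, let $\ell^*$ parametrize $L^*$, and let $z^*=\ell^*(t^*)$ be
the first point of $Q$ with positive parameter. It exists and $t^*>1$, because
$\ell^*(0,1]$ misses $Q$. Consequently neither $f^{-1}(z^u)$ nor $f(z^s)$ lies
in $Q$. By the formula for $f$,
\[
z^u\in\{y>1/2>x\},\qquad z^s\in\{x>1/2>y\}.
\]
Let $J^*$ be the loop that follows $L^*$ from $p$ to $z^*$ and returns to $p$
along a straight segment. Both segments lie in $Q$. Before reaching $z^*$, the
branch $L^*$ can meet $Q$ only in its initial piece $\ell^*(-\infty,0]$, which
lies on a coordinate axis. Also, $z^s$ is not on the initial piece of $L^u$,
and $z^u$ is not on that of $L^s$. It follows that $J^u$ and $J^s$ are Jordan
curves whose only common point is $p$.

Near $p$, the curve $J^u$ consists of the positive $x$-axis and the ray towards
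$z^u$. One end of $J^s$, the ray towards $z^s$, lies inside this angle. The
other end runs along the $y$-axis, outside the angle. So the connected set
$J^s\setminus\{p\}$ misses $J^u$ but has points on both sides of it. This
contradicts the Jordan curve theorem.
\end{proof}

\subsection{Return to the geodesic flow}

\begin{proof}[Proof of Proposition \ref{homo}]
Let $\gamma$ be a hyperbolic closed geodesic. By Theorem~\ref{three}, there is
a simple closed geodesic $\gamma_0$ whose image differs from that of $\gamma$.
Let $A$ and $F$ be as in Theorem~\ref{birk}. The orbit $\gamma$ meets $A$ at a
point $p$, of period $n$ say. Put $f=F^{2n}$.

Add one point at each end of $A$. This gives a sphere, and $f$ extends to a
homeomorphism of it that fixes both ends. It preserves orientation and the
finite measure $\sin\theta\,ds\,d\theta$. The eigenvalues of $D_pf$ are
positive, so $p$ is a saddle by the Hartman--Grobman theorem. The branches of
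$\gamma$ are swept out by the branches of $p$ under the flow. In view of
Lemma~\ref{cross} and (K2), it remains to prove that all branches of $p$ are
recurrent.

Suppose that an unstable branch $L$ is not recurrent; for a stable branch,
reverse time. By Lemma~\ref{free}, $\omega(L)$ is a connected set of fixed
points. By (K1), the fixed points in $A$ are isolated, so $f$ has only
countably many fixed points. Hence $\omega(L)$ is a single point $q$, and
$\ell(t)\to q$ as $t\to\infty$. Let $\eta$ be the closed orbit through $q$ if
$q\in A$. If $q$ is the end $\theta=0$ or $\theta=\pi$, let $\eta$ be
$\gamma_0$ or its reverse, respectively. By (K1) there are three cases.

\smallskip
\emph{Case 1: $\eta$ is hyperbolic.} Return times are bounded. So for all large
$t$, the forward orbit of $\ell(t)$ under the flow stays in a prescribed
neighborhood of $\eta$. A tail of $L$ therefore lies in the local stable
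manifold of $\eta$. The branch of $\gamma$ swept out by $L$ is then contained
in $W^s(\eta)$ and is tangent to it everywhere. This contradicts (K2).

\smallskip
\emph{Case 2: $\eta$ is irrationally elliptic and $q\in A$.} The map $D_qf$ has
no real eigenvector. So in a smooth chart centered at $q$, the vectors $w$ and
$f(w)$ are not parallel for small $w\neq0$. For large $t$, the straight segment
from $\ell(t)$ to $q$ misses $p$ and is free once $q$ is removed. This
contradicts Lemma~\ref{free}.

\smallskip
\emph{Case 3: $\eta$ is irrationally elliptic and $q$ is an end.} Say that $q$
is the end $\theta=0$; the other end is treated alike. We claim that $v$ and
$f(v)$ have different base points whenever $v\in A$ is close to $q$. Granting
this, write $\ell(t)=(s,\theta)$ for a large $t$. Then $\{s\}\times(0,\theta]$
is a free arc leading from $L$ to $q$, again contradicting Lemma~\ref{free}.

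If the claim fails, there are vectors $v_k=(s_k,\theta_k)$ with $\theta_k\to0$
and $\exp(\tau_kv_k)=\gamma_0(s_k)$, where $\tau_k$ is the flow time from $v_k$
to $f(v_k)$. The $\tau_k$ are bounded above by Theorem~\ref{birk}, and below by
the injectivity radius. So we may assume that $s_k\to s$ and
$\tau_k\to\tau>0$. Then $\gamma_0(s+\tau)=\gamma_0(s)$. Since $\gamma_0$ is
simple, $\tau$ is $m$ times its length for some integer $m\ge1$.

The vectors $\tau_kv_k$ and $\tau\dot\gamma_0(s_k)$ are distinct, have the same
base point, and have the same image under $\exp$. Both converge to
$\tau\dot\gamma_0(s)$. By the inverse function theorem, $\exp_{\gamma_0(s)}$ is
singular at $\tau\dot\gamma_0(s)$. Thus a nonzero normal Jacobi field along
$\gamma_0$ vanishes at both $s$ and $s+\tau$. Its initial condition $(0,j'(s))$
is a real eigenvector of the $m$-th power of the linearized Poincar\'e map.
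This is impossible, since $\gamma_0$ is irrationally elliptic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose one of the families of \S\ref{sec-geo}, defined on an open set
$\cV\subset\cG^r_+$, and one of its branches. Let $\cT\subset\cV$ be the open
set of metrics for which this branch contains a transverse homoclinic
intersection. By Proposition~\ref{homo}, $\cT$ contains $\cK^\infty\cap\cV$.
The set $\cK^\infty$ is dense in $\cG^\infty_+$ by Baire's theorem, and
$\cG^\infty_+$ is dense in $\cG^r_+$. So $\cT$ is dense in $\cV$, and
$\cV\setminus\cT$ is nowhere dense.

Let $\cR^r$ be obtained from $\cK^r$ by removing these countably many nowhere
dense sets. It is residual. Its elements satisfy (1) and (2) by
Theorem~\ref{KS}, and they satisfy (3) by construction.
\end{proof}

\end{document}
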